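\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Sharp bounds on the mass-radius ratio and on the anisotropy of compact
general relativistic objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the exact upper limit for the mass of a static anisotropic sphere of
radius $R$ as a function of its anisotropy $\Delta=p_\perp-p_r$, for a
cosmological constant of either sign with $\Lambda R^2<1$. We assume that
$\Delta\le\Phi(\rho)+\gamma p_r$, where $\Phi$ is any non-negative,
non-decreasing concave function of the density and $\gamma\ge0$. If the mean
density does not increase outwards, the limiting mass is the first root of an
explicit hypergeometric equation. It is approached by regular stars with
non-negative pressures and anisotropy. For affine $\Phi$ and $\Lambda\ge0$ we
also find the sharp limit for arbitrary density profiles. When $\Lambda=0$, the
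first result implies $2M/R<(8+12\delta)/(9+12\delta)$, where $\delta\ge0$ bounds
the ratio of the anisotropy to the mean density of the star, and the
coefficient $12$ is optimal for large $\delta$. Hence the maximum redshift grows
as the square root of the anisotropy. For $\Delta\le\rho/2$ and $\Delta\le\rho$
the optimal redshift limits are about $2.66$ and $3.31$. They replace the values
$3.842$ and $5.211$, which were derived under stronger assumptions.
\end{abstract}

\maketitle

\section{Introduction}

A static fluid sphere in general relativity cannot come arbitrarily close to its
Schwarzschild radius. Buchdahl \cite{Bu59} proved that $2M/R<8/9$ if the
pressure is isotropic and the density does not increase outwards (we set
$c=G=1$). Without the monotonicity assumption the limit rises to Bondi's value
$12\sqrt2-16$ \cite{Bo64,KaSt08}. Two-layer models with a dense outer layer
approach this value \cite{Ar24}.

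In solid cores, superfluids and self-gravitating fields the tangential pressure
$p_\perp$ may differ from the radial pressure $p_r$ \cite{HeSa97}. Bowers and
Liang \cite{BoLi74} showed that a positive anisotropy $\Delta=p_\perp-p_r$ can
support stars beyond the Buchdahl limit. The critical compactness is known for
many particular solutions, see for example \cite{DeGl02,Sh21}. Such calculations
do not tell us how compact an arbitrary star with a given amount of anisotropy
can be.

Model independent estimates were obtained by Guven and \'O Murchadha
\cite{GuOM99}, who proved that $2M/R$ stays away from unity when the anisotropy
is suitably bounded. With their method Ivanov \cite{Iv02} found that a star with
non-increasing density, $p_r\ge0$ and $p_\perp\le n\rho$ has a surface redshift
$z\le3.842$ for $n=1/2$, and $z\le5.211$ for $n=1$, the latter value going back
to \cite{GuOM99}. He also observed that these bounds cannot be saturated. A
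refinement which involves the central density was given in \cite{BaHaGl03}.

Sharp limits are known when the pressures themselves are restricted. For
non-negative $p_r$ and $p_r+2p_\perp\le\Omega\rho$, Andr\'easson \cite{An08}
proved that $z\le2\Omega$. Karageorgis and Stalker \cite{KaSt08} found the sharp
limits $2M/R\le(2+2\sqrt2)/5$ for non-negative pressures with $p_\perp\le\rho$,
and $2M/R\le0.963$ when in addition $p_r\le\rho$. These results assume no
monotonicity, and they do not describe the dependence of the limit on $\Delta$.
A cosmological constant $\Lambda$ was included in Buchdahl's bound in
\cite{MaDoHa00}, and in the case $\Omega=1$ of Andr\'easson's bound in
\cite{AnBo09}.

The dependence on both $\Delta$ and $\Lambda$ was studied by B\"ohmer and Harko
\cite{BoHa06}. For non-increasing mean density $\langle\rho\rangle$, and in the
special case $\Lambda=0$, their main inequality reads
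\begin{equation}\label{BH}
1+z\le3+6\,\frac{\Delta(R)}{\langle\rho\rangle}
\left[\frac{\arcsin\sqrt{2M/R}}{\sqrt{2M/R}}-1\right].
\end{equation}
It rests on the hypothesis that $\Delta\sqrt{g_{tt}}/r$ does not increase
outwards. Together with their central condition $\Delta/r\to0$, this forces
$\Delta\le0$. Therefore the regular stars whose tangential pressure dominates
somewhere are not covered.

In this paper we determine the optimal limit for all stars which obey
\begin{equation}\label{hyp}
\Delta\le\Phi(\rho)+\gamma p_r .
\end{equation}
Here $\gamma\ge0$ is a constant, and $\Phi$ is a continuous, concave and
non-decreasing function on $[0,\infty)$ with $\Phi(0)\ge0$. This includes a
constant bound on $\Delta$, the condition $\Delta\le n\rho$ discussed in
\cite{BoHa06}, and bounds on $p_\perp/p_r$ or on $\Delta/(\rho+p_r)$. No
monotonicity of $\Delta$ and no sign of the pressures is assumed. For
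non-increasing mean density and any $\Lambda$ with $\Lambda R^2<1$ we find the
exact supremum of the mass, given by Eqs.~(\ref{crit}) and (\ref{main}). For
arbitrary density profiles and affine $\Phi$ the sharp limit is
Eq.~(\ref{general}).

The auxiliary function $K$ used in the proofs is due to Bondi \cite{Bo64} and to
Karageorgis and Stalker \cite{KaSt08}, and it was adapted to $\Lambda\neq0$ in
\cite{AnBo09}. In those works $K$ is bounded by a constant. We compare it, radius
by radius, with its value in a singular ball of constant density. Comparisons
with fiducial models were used earlier in \cite{GuOM99,BaHaGl03,MaVi03}. The new
step is the inequality (\ref{Hpos}), which shows that adding mass to this ball
cannot increase $K$.

The sharp Buchdahl limit is derived in Section II. In Section III we construct
regular stars for the allowed masses. Arbitrary density profiles are treated in
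Section IV, and elementary bounds on the anisotropy are obtained in Section V.
Section VI contains the redshift limits and our conclusions.

\section{The sharp Buchdahl limit for anisotropic stars}

We write the interior line element as
\begin{equation}
ds^2=\zeta^2dt^2-\frac{dr^2}{y^2}-r^2d\Omega^2,\qquad
y^2=1-\frac{2m(r)}{r}-\frac{\Lambda r^2}{3},
\end{equation}
where $m(r)=4\pi\int_0^r\rho\,r'^2dr'$. Our $\Lambda$ is $8\pi$ times that of
\cite{BoHa06}. The mean density inside radius $r$ is
$\langle\rho\rangle(r)=3m(r)/4\pi r^3$. A dot denotes $r\,d/dr$, and we put
\begin{equation}
A=\dot\zeta/\zeta,\qquad a=yA,\qquad \beta=1+\gamma .
\end{equation}
The gravitational field equations are
\begin{align}
8\pi r^2\rho+\Lambda r^2&=1-y^2-2y\dot y,\label{E0}\\
8\pi r^2p_r-\Lambda r^2&=y^2+2ya-1,\label{E1}\\
8\pi r^2p_\perp-\Lambda r^2&=y(\dot a+\dot y)+a^2,\label{E2}
\end{align}
and they imply the equilibrium equation
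\begin{equation}\label{TOV}
\dot p_r=2\Delta-(\rho+p_r)A .
\end{equation}

By a star we mean a solution on $[0,R]$ with $y>0$, $\zeta>0$ and $p_r(R)=0$,
in which $\rho\ge0$ and $p_\perp$ are bounded and piecewise continuous, and $p_r$
is continuous and piecewise $C^1$. At the center $y\to1$ and $a\to0$. The total
mass is $M=m(R)$ and, as in \cite{BoHa06}, the surface redshift is defined by
$1+z=1/y(R)$. Throughout the paper $R$ and $\Lambda$ are fixed, with
\begin{equation}
\Lambda R^2<1 .
\end{equation}

We begin with balls of constant density $\rho_0$, where
$0\le\rho_0<\rho_H\equiv(3-\Lambda R^2)/8\pi R^2$. For them we denote
\begin{equation}
W=\frac{8\pi\rho_0+\Lambda}{3},\qquad y^2=1-Wr^2,\qquad
\tau=\frac{r^2}{y^2},\qquad\omega=W\tau .
\end{equation}
The function $\tau$ is strictly increasing, $\omega=y^{-2}-1>-1$, and
$\dot y=-\omega y$. Eqs.~(\ref{E1}) and (\ref{E2}) become
\begin{equation}\label{unif}
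8\pi p_r=\frac{2A}{\tau}+\Lambda-W,\qquad
\dot A=A(2+\omega-A)+8\pi\tau\Delta .
\end{equation}
If equality holds in (\ref{hyp}), then $8\pi\tau\Delta=2\gamma A+\mu\tau$, with
\begin{equation}
\mu=\gamma(\Lambda-W)+8\pi\Phi(\rho_0).
\end{equation}
In this case we obtain the two equivalent equations
\begin{equation}\label{ric}
\dot A=(2\beta+\omega)A-A^2+\mu\tau,\qquad
y\dot a=2\beta ya-a^2+\mu r^2 .
\end{equation}
Hence $\ddot\zeta=(2\beta+\omega)\dot\zeta+\mu\tau\zeta$. This is a
hypergeometric equation, and its solution which vanishes at the center is
\begin{equation}\label{hyper}
\zeta_0=r^{2\beta}F(Wr^2),\quad F(x)={}_2F_1(b_+,b_-;\beta+1;x),\quad
b_++b_-=\beta+\frac12,\quad b_+b_-=\frac\beta2+\frac{\mu}{4W}.
\end{equation}
For $W=0$ the limit is understood, and $\zeta_0$ is proportional to
$r^\beta I_\beta(\sqrt\mu\,r)$. We call this solution the \emph{reference ball}
of density $\rho_0$. Its quantities carry the index $0$, which we omit when no
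other solution is present. It has $A=2\beta+O(r^2)$, so that its central
pressure is infinite.

The sign of the pressure is governed by
\begin{equation}
\Pi=8\pi r^2p_0\zeta_0=2y^2\dot\zeta_0+(\Lambda-W)r^2\zeta_0 .
\end{equation}
The function $\Pi/r^{2\beta}$ is continuous in $(r,\rho_0)$, and equals $4\beta$
at $r=0$. On an interval $(0,r_1]$ on which $\Pi\ge0$ we have
$2\dot\zeta_0\ge(W-\Lambda)\tau\zeta_0$, and so $\zeta_0$ remains positive. There
also $\Delta\ge0$, and therefore
\begin{equation}\label{Aone}
A>1 .
\end{equation}
Indeed, at a first point with $A=1$, Eq.~(\ref{unif}) would give
$\dot A\ge1+\omega>0$.

Let $\mathcal I$ be the set of densities for which $\Pi>0$ on $(0,R]$. It is open
in $[0,\rho_H)$. It contains $\rho_0=0$, since then Eq.~(\ref{TOV}) reads
$\dot p_0=(2\gamma-A)p_0+2\Phi(0)$, which preserves positivity. It does not
contain the densities close to $\rho_H$. For these $y\le1$, and Eq.~(\ref{ric})
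gives $0<a\le2\beta+\sqrt{|\mu|}\,R$ as long as $\Pi\ge0$. Since $y(R)\to0$ as
$\rho_0\to\rho_H$, Eq.~(\ref{E1}) would give
$8\pi R^2p_0(R)\to\Lambda R^2-1<0$. Thus there is a smallest density $\rho_*>0$
which does not belong to $\mathcal I$.

For $\rho_0=\rho_*$ the pressure is non-negative on $(0,R]$, and it has a first
zero $r_1$. There $2A=(W-\Lambda)\tau$, so that $W>\Lambda$ by (\ref{Aone}).
Eq.~(\ref{TOV}) has the form
\begin{equation}\label{zero}
\dot p_0=j(r)+p_0\,B(r,p_0),\qquad
j=2\Phi(\rho_0)-\tfrac12\rho_0(W-\Lambda)\tau ,
\end{equation}
with a smooth function $B$. If $p_0'(r_1)$ were zero, we would obtain
$r_1p_0''(r_1)=j'(r_1)<0$. This is impossible, because $p_0>0$ for $r<r_1$.
Hence the zero is simple, and since $p_0\ge0$ on $(0,R]$, it must lie at $r_1=R$.
The inequality $j(R)<0$ means that
\begin{equation}\label{AR}
A(R)>2\Phi(\rho_*)/\rho_* .
\end{equation}
We have shown that $\rho_*$ is the smallest positive density for which
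$\Pi(R)=0$. With $x=(8\pi\rho_0+\Lambda)R^2/3$ this equation is
\begin{equation}\label{crit}
4(1-x)\left[\beta F(x)+xF'(x)\right]=(x-\Lambda R^2)F(x).
\end{equation}

Next we compare an arbitrary star with a reference ball. Suppose that the star
obeys the affine condition
\begin{equation}\label{aff}
\Delta\le n\rho+D+\gamma p_r,\qquad n\ge0,\quad D\ge0,
\end{equation}
and that $\Phi(\rho_0)=n\rho_0+D$. We define
\begin{equation}
k=1+2n,\qquad K=a+ky .
\end{equation}
Eq.~(\ref{E1}) can be written as
\begin{equation}\label{Psi}
8\pi r^2p_r=2y\left[K-\Psi_r(y)\right],\qquad
\Psi_r(y)=\frac{1-\Lambda r^2+(1+4n)y^2}{2y},
\end{equation}
where $\Psi_r$ is strictly convex in $y$. Eqs.~(\ref{E0}) and (\ref{E2}) give
\begin{equation}
y\dot K=8\pi r^2(p_\perp-n\rho)-\Lambda r^2-a^2+n(1-y^2-\Lambda r^2).
\end{equation}
We insert $p_\perp-n\rho\le\beta p_r+D$ and eliminate $p_r$ and $a$. The result is
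\begin{equation}\label{Kineq}
\dot K\le\mathcal F(r,y,K)\equiv2(\beta+k)K-by-\frac{K^2+h}{y},
\end{equation}
where
\begin{equation}
b=k^2+n+\beta(1+4n),\qquad h=\beta-n+(n-\gamma)\Lambda r^2-8\pi Dr^2 .
\end{equation}
Equality in (\ref{Kineq}) is equivalent to equality in (\ref{aff}). In
particular it holds for the reference ball.

The dependence of $\mathcal F$ on $y$ is controlled by the quantity
$H=K_0^2+h-by_0^2$. On the reference ball
$(n-\gamma)\Lambda r^2-8\pi Dr^2=(3n-\gamma)(1-y^2)-\mu r^2$, and therefore
\begin{equation}\label{H}
H=a^2-\mu r^2+2kya-(1+4n+4n\beta)y^2+k .
\end{equation}
Let $\kappa=\mu+2\beta W$. We claim that if $p_0>0$ on $(0,R)$, then
\begin{equation}\label{Hpos}
H>0\ \text{ on }(0,R],\qquad\text{provided that }\ \kappa\ge0\ \text{ or }\
A_0(R)\ge2n .
\end{equation}
To prove this, we write Eq.~(\ref{ric}) as
$\dot A=(\omega-A)(A-2\beta)+\kappa\tau$. Integration gives
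\begin{equation}\label{sign}
y\zeta_0\,(A-2\beta)=\kappa\int_0^r\frac{\zeta_0(r')}{y(r')}\,r'dr' .
\end{equation}

Consider first $\kappa\ge0$, so that $A\ge2\beta$. The function
\begin{equation}\label{Q}
Q=a^2-2\gamma ya-\mu r^2=y(2a-\dot a)
\end{equation}
equals $4\beta$ at the center. At a zero of $Q$ we have $\dot a=2a$, and
differentiation of the first expression gives $\dot Q=2ya(A+\gamma\omega)$. This
is positive, since $A\ge2\beta$ and $\omega>-1$. Thus $Q$ has no first zero, and
$Q>0$. From Eq.~(\ref{H}) we obtain
\begin{equation}
H/y^2>2(\beta+2n)A-(1+4n+4n\beta)\ge4\beta^2-1+4n\gamma>0 .
\end{equation}

Consider now $\kappa<0$. By Eq.~(\ref{sign}) we have $A<2\beta$, and $\dot A<0$
near the center. At a zero of $\dot A$, Eq.~(\ref{ric}) gives
\begin{equation}
\ddot A=\dot\tau(\mu+WA)=\frac{\dot\tau}{\tau}A(A-2\beta)<0 .
\end{equation}
This cannot happen at a first zero. Hence $A$ decreases, and $A\ge A(R)\ge2n$.
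Moreover, $A^2-\mu\tau=(2\beta+\omega)A-\dot A>(2\beta-1)A$. With the use of
(\ref{Aone}) we find
\begin{equation}
H/y^2>2\beta(A-2n)+(1+4n)(A-1)>0 ,
\end{equation}
which completes the proof of (\ref{Hpos}).

Assume now that $H>0$, and that the star satisfies
$\langle\rho\rangle(r)\ge\rho_0$ for all $r$. The latter condition means that
$y\le y_0$, and so
\begin{equation}
\mathcal F(r,y_0,K_0)-\mathcal F(r,y,K_0)
=(y_0-y)\left[\frac{K_0^2+h}{yy_0}-b\right]\ge0 .
\end{equation}
The difference $w=K_0-K$ therefore obeys
\begin{equation}
\dot w\ge\mathcal F(r,y,K_0)-\mathcal F(r,y,K)
=\left[2(\beta+k)-\frac{K+K_0}{y}\right]w .
\end{equation}
Since $w\to2\beta>0$ at the center, $w$ stays positive up to $r=R$. At the
surface of the star $p_r=0$, and Eq.~(\ref{Psi}) leads to the basic inequality
\begin{equation}\label{basic}
\Psi_R\big(y(R)\big)<K_0(R).
\end{equation}

We apply it with $\rho_0=\rho_*$. By concavity, $\Phi$ lies below a line
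$n\rho+D$ which touches it at $\rho_*$, with $n\ge0$ and $D\ge\Phi(0)\ge0$. So
every star which obeys (\ref{hyp}) also obeys (\ref{aff}). By (\ref{AR}) we have
$A_0(R)>2n$, and (\ref{Hpos}) applies. Since $p_0(R)=0$,
\begin{equation}
K_0(R)=\Psi_R\big(y_0(R)\big),\qquad\Psi_R'\big(y_0(R)\big)=2n-A_0(R)<0 .
\end{equation}
By convexity, $y(R)\le y_0(R)$ then implies $\Psi_R(y(R))\ge K_0(R)$, in
contradiction with (\ref{basic}). Consequently no star can have
$\langle\rho\rangle(r)\ge\rho_*$ for all $r$, and we arrive at our main result.

\emph{Every star with $\Lambda R^2<1$ which obeys (\ref{hyp}) has
$\inf_r\langle\rho\rangle(r)<\rho_*$, where $\rho_*$ is the smallest positive
density that solves Eq.~(\ref{crit}). If its mean density does not increase
outwards, then}
\begin{equation}\label{main}
M<M_*=\frac{4\pi}{3}\rho_*R^3 .
\end{equation}

Only $p_r(R)\ge0$ was needed. Thus the result also holds for every interior
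sphere on which $p_r\ge0$, with $R$ replaced by its radius.

Two special cases are known. For $\Phi=\gamma=0$ we have $a_0=1+y_0$, and
(\ref{main}) becomes the isotropic bound
$3y(R)>\sqrt{4-3\Lambda R^2}-1$ of \cite{Bu59,MaDoHa00}. For $\Lambda=0$ and
$\Phi=\gamma\rho/3$ we have $\mu=0$, and Eq.~(\ref{crit}) reduces to
$4x^\gamma\sqrt{1-x}=\int_0^xt^\gamma(1-t)^{-1/2}dt$. This is the equality case
of the estimate of Guven and \'O Murchadha \cite{GuOM99}.

\section{The allowed masses of anisotropic objects}

Stars with $p_r>0$ for $r<R$ and $\Delta\ge0$ obey the elementary lower bound
$M\ge\Lambda R^3/3$. Otherwise Eq.~(\ref{E1}) gives $A(R)<0$, and by
Eq.~(\ref{TOV}) the pressure would increase towards the surface. We now show
that all positive masses between this value and $M_*$ occur.

Let $0\le\rho_0<\rho_*$, so that $p_0>0$ on $(0,R]$. We consider balls of density
$\rho_0$ whose anisotropy is switched off near the center,
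\begin{equation}\label{cut}
\Delta=\chi\left[\Phi(\rho_0)+\gamma p_r\right],\qquad
\chi=\frac{\tau}{\tau+\epsilon},\qquad\epsilon>0 .
\end{equation}
In the variable $s=r^2$, Eq.~(\ref{unif}) becomes
\begin{equation}\label{lin}
4\zeta_{ss}=\left(\frac{2W}{y^2}+\frac{4\gamma}{s+\epsilon y^2}\right)\zeta_s
+\frac{\mu\,\zeta}{y^2(s+\epsilon y^2)} .
\end{equation}
This linear equation has analytic coefficients on $[0,R^2]$. We take the initial
data $\zeta(0)=\sigma\ge0$ and $\zeta_s(0)=1$. The function
\begin{equation}
P=8\pi p_r\zeta=4y^2\zeta_s+(\Lambda-W)\zeta
\end{equation}
depends continuously on $(s,\epsilon,\sigma)$. As before, $\zeta$ stays positive
for $r>0$ as long as $P\ge0$.

First let $\sigma=0$, so that $A(0)=2$. On the maximal interval starting at the
center on which $p_r>0$ we have $\Delta\ge0$, and hence $A>1$. There the
difference $v=A_0-A$ satisfies
\begin{equation}
\dot v=(2\beta+\omega-A_0-A)\,v+(1-\chi)(2\gamma A+\mu\tau).
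\end{equation}
The last term equals $8\pi\tau(1-\chi)[\Phi(\rho_0)+\gamma p_r]\ge0$. The
coefficient of $v$ is $-2+O(r^2)$, so that the integrating factor vanishes at the
center. It follows that $v\ge0$, that is, $1<A\le A_0$. Therefore, with constants
$C$ and $C'$ independent of $\epsilon$,
\begin{equation}
\dot v\le(-1+Cr^2)v+C(1-\chi),\qquad 0\le rv\le C'\int_0^R(1-\chi)\,dr ,
\end{equation}
where the second estimate follows from the first by Gronwall's inequality. The
integral tends to zero with $\epsilon$.

By Eq.~(\ref{unif}) and $A>1$, the pressure cannot vanish on an interval
$(0,r_0]$ which does not depend on $\epsilon$. For $r\ge r_0$ the pressure $p_0$
has a positive minimum, while $8\pi(p_0-p_r)=2v/\tau$ is uniformly small. Hence
for small $\epsilon$ we have $P>0$ on the whole of $[0,R]$, and $A(R)\to A_0(R)$
as $\epsilon\to0$. By continuity, $P$ remains positive for small $\sigma>0$. Thus
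\emph{there are regular balls of density $\rho_0$ which obey (\ref{hyp}), have
$p_r>0$ and $\Delta\ge0$ on $[0,R]$, and have $A(R)$ arbitrarily close to
$A_0(R)$.}

Now let $\max\{0,\Lambda R^3/3\}<M<M_*$ and $\rho_0=3M/4\pi R^3$, so that
$W>\Lambda$. The central pressure is finite and positive on the connected set of
parameters
\begin{equation}
\epsilon>0,\qquad 0<\sigma<4/(W-\Lambda).
\end{equation}
The equilibrium equation has the form (\ref{zero}), with $j$ replaced by
\begin{equation}
j_\epsilon=\tau\left[\frac{2\Phi(\rho_0)}{\tau+\epsilon}
-\frac12\rho_0(W-\Lambda)\right].
\end{equation}
The parameters for which $P>0$ on $[0,R]$ form an open set, and we have just seen
that it is not empty. Those for which $P<0$ somewhere form a disjoint open set,
which is not empty either. Indeed, at $\sigma=4/(W-\Lambda)$ the central pressure
vanishes, and for large $\epsilon$ we have $j_\epsilon<0$, so that $p_r<0$ near
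the center. A negative value of $P$ persists for slightly smaller $\sigma$.

By connectedness, there are parameters for which $p_r\ge0$ on $[0,R]$ and $p_r$
has a zero. At any positive zero of $j_\epsilon$ we have $j_\epsilon'<0$. So the
argument given after Eq.~(\ref{zero}) shows that the first zero of $p_r$ is
simple, and that it lies at $r=R$. We have obtained the following result.

\emph{Every mass with $\max\{0,\Lambda R^3/3\}<M<M_*$ is the mass of an analytic
star of radius $R$ and constant density, with $p_r>0$ for $r<R$ and
$0\le\Delta\le\Phi(\rho)+\gamma p_r$. In particular the bound (\ref{main}) is
sharp.}

These stars have $\Delta=O(r^2)$ at the center, so they satisfy the regularity
condition imposed in \cite{BoHa06}.

\section{The mass-radius ratio for arbitrary density profiles}

We now allow the density to increase outwards. We assume the affine condition
(\ref{aff}), and a lower bound
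\begin{equation}\label{floor}
\langle\rho\rangle(r)\ge\rho_0\quad\text{for all }r,\qquad0\le\rho_0<\rho_* .
\end{equation}
The choice $\rho_0=0$ imposes no restriction. The minimum of the mean density was
already used as a parameter in \cite{GuOM99}.

If $\Lambda\ge0$, then $\kappa=\gamma\Lambda+(2+\gamma)W+8\pi(n\rho_0+D)\ge0$. If
$n\le1/2$, then $A_0(R)>1\ge2n$. In both cases (\ref{Hpos}) applies, and so does
(\ref{basic}). Solving this quadratic inequality, we find that \emph{if
$\Lambda\ge0$ or $n\le1/2$, every star which obeys (\ref{aff}) and (\ref{floor})
satisfies}
\begin{equation}\label{general}
1+z<\frac{K_0+\sqrt{K_0^2-(1+4n)(1-\Lambda R^2)}}{1-\Lambda R^2},\qquad
K_0=y_0(R)\left[1+2n+A_0(R)\right].
\end{equation}

This limit is approached by placing a thin layer on a regular ball, as in
\cite{Bo64,KaSt08}. Take one of the balls of Section III with $p_r>0$ on $[0,R]$,
and with $\tilde K=K(R)$ close to $K_0$. By Eq.~(\ref{Psi}),
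$\Psi_R(y_0(R))<\tilde K$. Hence the smaller root $\tilde y$ of $\Psi_R=\tilde K$
satisfies $\tilde y<y_0(R)$ and $\Psi_R'(\tilde y)<0$. Choose a small closed
interval $J\subset(0,y_0(R))$, centered at $\tilde y$, on which $\Psi_R'<0$.

We keep the ball for $r\le R-\eta$. On $[R-\eta,R]$ we continue $y$ as a linear
function of $r$ which ends at a value $y_1\in J$, and we continue $K$ by solving
$\dot K=\mathcal F(r,y,K)$. Eqs.~(\ref{E0})--(\ref{E2}) define the matter in the
layer. It saturates (\ref{aff}), and its density is positive and of order
$1/\eta$, so that (\ref{floor}) holds for small $\eta$.

In the layer $K'=O(1)$ and $K=\tilde K+O(\eta)$, uniformly in $y_1$. By
Eq.~(\ref{Psi}), $p_r(R)$ has opposite signs at the two ends of $J$. Thus
$p_r(R)=0$ for some $y_1$, and $y_1\to\tilde y$ as $\eta\to0$. While $y$ lies
above $J$, the pressure is positive by the convexity of $\Psi_R$. Once $y$ has
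entered $J$, the function $K-\Psi_r(y)$ is strictly decreasing in $r$, because
$\Psi_r'<0$ and $-y'$ is of order $1/\eta$. Hence $p_r>0$ for all $r<R$. Letting
first $\eta\to0$ and then $\tilde K\to K_0$, we conclude that \emph{the bound
(\ref{general}) is sharp, also among stars with $p_r\ge0$ and $\Delta\ge0$.}

For $\Lambda=\rho_0=0$ the constant in (\ref{general}) is given by modified
Bessel functions,
\begin{equation}
K_0=1+2n+\frac{qI_\gamma(q)}{I_{\gamma+1}(q)},\qquad q=\sqrt{8\pi D}\,R ,
\end{equation}
and for $D=0$ it reduces to $K_0=3+2n+2\gamma$. With $n=\gamma=D=0$ we recover
Bondi's limit $2M/R<12\sqrt2-16$. Its sharp extension to $\Lambda\neq0$ is given
by $K_0=1+2\sqrt{1-\Lambda R^2/3}$.

\section{Bounds on the anisotropy of ultra-compact objects}

The surface value $\Delta(R)$ alone cannot limit the compactness. To see this,
take $\Lambda=0$, a constant density and any $2M/R<1$. Choose a smooth function
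$p_r$ of $r^2$ which is positive for $r<R$ and has $p_r(R)=0$ and
$\dot p_r(R)=-\rho A(R)$, where $A$ is given by Eq.~(\ref{unif}). Then
Eq.~(\ref{TOV}) defines a regular star with $\Delta(R)=0$. The maximum of
$\Delta$, on the other hand, does limit the compactness, and we now make this
explicit.

Let $\gamma=0$, and let the mean density be non-increasing. From now on
$\langle\rho\rangle$ denotes its value at $R$. By (\ref{main}), the reference ball
with $\rho_0=\langle\rho\rangle$ has positive pressure on $(0,R]$. For this ball
$\mu=8\pi\Phi(\langle\rho\rangle)\ge0$, and we define
\begin{equation}
\bar a=\frac y2+S,\qquad S=\sqrt{\left(1+\frac y2\right)^2+\mu r^2}.
\end{equation}
Using $y\dot y=y^2-1$ we find
\begin{equation}
y\dot{\bar a}-\left(2y\bar a-\bar a^2+\mu r^2\right)
=\left(\frac12+y\right)\left(1-\frac{1+y/2}{S}\right)\ge0 .
\end{equation}
Together with Eq.~(\ref{ric}) this gives
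$y(\dot{\bar a}-\dot a)\ge(2y-\bar a-a)(\bar a-a)$. Since $\bar a=a=2$ at the
center, the integrating factor vanishes there, and $a\le\bar a$.

The condition $p_0(R)>0$ reads $1-\Lambda R^2-y^2<2ya$, where $y=y(R)$ has the
same value for the ball and for the star. It follows that
$1-\Lambda R^2-2y^2<2yS$. Suppose that the star exceeds the isotropic limit, that
is, $1-\Lambda R^2>2y+3y^2$. Then we may square, and we obtain
\begin{equation}\label{need}
8\pi R^2\,\Phi(\langle\rho\rangle)>
\frac{(1-\Lambda R^2-2y-3y^2)(1-\Lambda R^2+2y-y^2)}{4y^2}.
\end{equation}
In particular we may take for $\Phi$ the constant
$\Delta_{\max}=\max\{0,\sup\Delta\}$. Then (\ref{need}) is a lower bound on the
anisotropy needed to support a star with given $M$, $R$ and $\Lambda$.

For $\Lambda=0$ we put $\delta=\Phi(\langle\rho\rangle)/\langle\rho\rangle$. Thus
$\delta=\Delta_{\max}/\langle\rho\rangle$ is always an admissible choice, and
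$\delta=n$ is admissible if $\Delta\le n\rho$. Since
$8\pi R^2\langle\rho\rangle=3(1-y^2)$, the inequality (\ref{need}) becomes
\begin{equation}\label{cubic}
\delta>\frac{(z-2)(z^2+4z+2)}{12z}\qquad(z>2).
\end{equation}
This is equivalent to $(1+z)^2<12\delta+7+4/z$. For every $\delta\ge0$ we
therefore obtain the following generalization of Buchdahl's inequality:
\begin{equation}\label{simple}
\frac{2M}{R}<\frac{8+12\delta}{9+12\delta}.
\end{equation}

For $z\ge2$ we have $z^2+4z+2\ge7z$, and so (\ref{cubic}) also implies
$z<2+12\delta/7$. In the same range the square bracket in (\ref{BH}) exceeds
$0.305$, so that (\ref{BH}) allows all redshifts up to
$2+1.83\,\Delta(R)/\langle\rho\rangle$. Thus the elementary bound (\ref{cubic}) is
already stronger than (\ref{BH}) for every $\delta>0$, even if $\Delta(R)$ is
identified with $\Delta_{\max}$.

\section{Discussion and final remarks}

The quantity of most direct observational interest is the surface redshift. For
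$\gamma=\Lambda=0$ we have $\mu/W=3\delta$, so that the sign of $p_0$ depends only
on $\delta$ and $Wr^2$. The sharp limit for non-increasing mean density is then
$z<z_*(\delta)$, where $z_*$ corresponds to the first zero of $p_0$. At this zero
$a=(1-y^2)/2y$. Since $\kappa>0$, the function $Q$ of Eq.~(\ref{Q}) is positive,
that is, $a^2>3\delta(1-y^2)$. Combining this with (\ref{simple}) we find
\begin{equation}
1+12\delta<(1+z_*)^2\le9+12\delta .
\end{equation}
Hence $z_*\sim\sqrt{12\delta}$ for large anisotropy, instead of the linear growth
allowed by (\ref{BH}). This also shows that the coefficient $12$ in
(\ref{simple}) cannot be lowered.

To evaluate $z_*$ we use the quadratic transformation \cite{AbSt}
\begin{equation}
{}_2F_1\left(b_+,b_-;b_++b_-+\tfrac12;4u(1-u)\right)
={}_2F_1\left(2b_+,2b_-;b_++b_-+\tfrac12;u\right),
\end{equation}
with $u=(1-y)/2$. Eq.~(\ref{crit}) takes the form
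\begin{equation}
\frac{f'(u)}{f(u)}=\frac1y-\frac{4y}{1-y^2},\qquad
f(u)=\sum_{l=0}^\infty u^l\prod_{i=1}^{l}\left[1+\frac{3\delta}{i(i+1)}\right].
\end{equation}
For $\delta\le1$ the root has $u<0.39$, and a dozen terms of the series give
\begin{equation}\label{values}
z_*(1/2)\approx2.66,\qquad z_*(1)\approx3.31 .
\end{equation}
The corresponding limits for $2M/R$ are about $0.925$ and $0.946$. Without
summing any series, (\ref{cubic}) gives $z<2.80$ and $z<3.49$, respectively.

The conditions $p_r\ge0$ and $p_\perp\le n\rho$ imply $\Delta\le n\rho$.
Therefore (\ref{values}) applies to all the stars considered in \cite{Iv02}, and
lowers the limits $3.842$ and $5.211$ found there. For $n=1$ and non-increasing
mean density it also lowers the limits $z\lesssim4.4$ and $z\lesssim4.2$ which
follow from the bounds of \cite{KaSt08} for general density profiles.

In conclusion, for stars with non-increasing mean density and
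$\Lambda R^2<1$, the maximum mass compatible with the anisotropy bound
(\ref{hyp}) is exactly the mass of a singular ball of constant density. In
particular, a bounded anisotropy keeps the surface a definite distance away from
the horizon. As in Buchdahl's theorem, our limits are optimal for the stated
hypotheses, and the stars which we use to approach them have very large central
pressures. We do not claim that they remain optimal if one also imposes
$p_r\le\rho$, causality or stability. For arbitrary density profiles, the case
$\Lambda<0$ with $n>1/2$ is not covered by (\ref{general}), and we leave it open.

\begin{thebibliography}{99}

\bibitem{Bu59} H. A. Buchdahl, Phys. Rev. \textbf{116}, 1027 (1959).

\bibitem{Bo64} H. Bondi, Proc. R. Soc. London A \textbf{282}, 303 (1964).

\bibitem{KaSt08} P. Karageorgis and J. G. Stalker, Class. Quantum Grav.
\textbf{25}, 195021 (2008), arXiv:0707.3632.

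\bibitem{Ar24} J. Arrechea, C. Barcel\'o, G. Garc\'{\i}a-Moreno and
J. Polo-G\'omez, arXiv:2411.14018.

\bibitem{HeSa97} L. Herrera and N. O. Santos, Phys. Rep. \textbf{286}, 53 (1997).

\bibitem{BoLi74} R. L. Bowers and E. P. T. Liang, Astrophys. J. \textbf{188}, 657
(1974).

\bibitem{DeGl02} K. Dev and M. Gleiser, Gen. Rel. Grav. \textbf{34}, 1793 (2002),
astro-ph/0012265.

\bibitem{Sh21} R. Sharma \emph{et al.}, arXiv:2106.08156.

\bibitem{GuOM99} J. Guven and N. \'O Murchadha, Phys. Rev. D \textbf{60}, 084020
(1999), gr-qc/9903067.

\bibitem{Iv02} B. V. Ivanov, Phys. Rev. D \textbf{65}, 104011 (2002),
gr-qc/0201090.

\bibitem{BaHaGl03} D. E. Barraco, V. H. Hamity and R. J. Gleiser, Phys. Rev. D
\textbf{67}, 064003 (2003).

\bibitem{An08} H. Andr\'easson, J. Differential Equations \textbf{245}, 2243
(2008), gr-qc/0702137.

\bibitem{MaDoHa00} M. K. Mak, P. N. Dobson, Jr. and T. Harko, Mod. Phys. Lett. A
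\textbf{15}, 2153 (2000), gr-qc/0104031.

\bibitem{AnBo09} H. Andr\'easson and C. G. B\"ohmer, Class. Quantum Grav.
\textbf{26}, 195007 (2009), arXiv:0904.2497.

\bibitem{BoHa06} C. G. B\"ohmer and T. Harko, Class. Quantum Grav. \textbf{23},
6479 (2006), gr-qc/0609061.

\bibitem{MaVi03} D. Martin and M. Visser, Class. Quantum Grav. \textbf{20}, 3699
(2003), gr-qc/0306038.

\bibitem{AbSt} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical
Functions} (Dover, New York, 1972), Sec.~15.3.

\end{thebibliography}

\end{document}
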